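\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{con}[theo]{Conjecture}
\newtheorem{prob}[theo]{Problem}
\newtheorem{claim}{Claim}

\title{Cyclically 4-edge-connected cubic graphs\\ without a frame of cycles and theta graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A frame of a cubic graph is a spanning subgraph in which every component has even order and is a cycle or a subdivision of a bridgeless cubic graph. Fleischner, H\"aggkvist and Hoffmann-Ostenhof [Cycle double covers via Kotzig graphs, \emph{J. Combin. Theory Ser. B}, 135 (2019), 212--226] asked whether every cyclically 4-edge-connected cubic graph has a frame consisting of cycles and subdivided theta graphs. We show that the answer is no, by a graph on 50 vertices. More generally, for every $k\ge 3$ we construct a cyclically 4-edge-connected cubic graph of order $16k+2$ in which every frame has a component with at least $k$ vertices of degree 3. So no finite family can take the place of the theta graph. We also prove that the Kotzig graphs of a proper minor-closed class never suffice.
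\end{abstract}

{\bf Math. Subj. Class.:} 05C70, 05C38, 05C83.

\section{Introduction}

All graphs in this note are finite and loopless, and parallel edges are allowed. A \emph{frame} of a cubic graph $G$ is a spanning subgraph $F$ of $G$ such that
\begin{itemize}
\item every component of $F$ has an even number of vertices,
\item every component of $F$ is a cycle or a subdivision of a bridgeless cubic graph.
\end{itemize}
The frames that consist of cycles are the even 2-factors, which exist precisely in the 3-edge-colorable cubic graphs. Frames serve as a substitute for even 2-factors in the remaining graphs.

A \emph{Kotzig graph} is a cubic graph with a proper 3-edge-coloring in which any two color classes form a Hamilton cycle. The smallest one is the \emph{theta graph}, which has two vertices and three parallel edges. A frame is a \emph{Kotzig-frame} if each of its components is a cycle or a subdivision of a Kotzig graph.

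H\"aggkvist and Markstr\"om \cite{HM} proved that a cubic graph has a cycle double cover if it has a Kotzig-frame in which at most one component is not a cycle. Fleischner, H\"aggkvist and Hoffmann-Ostenhof \cite{FHH} obtained a double cover by six even subgraphs from every Kotzig-frame whose components are suitably connected to each other. Related frames are studied in \cite{YZ}. The Cycle Double Cover Conjecture has since been proved by a different method, which gives eight even subgraphs (see \cite{Oum}).

It is less clear which frames a cubic graph must have. Hoffmann-Ostenhof \cite{HO} showed that there are 3-connected cubic graphs without a Kotzig-frame. For graphs without cyclic 3-edge-cuts, the following conjecture and problem appear in \cite{FHH}, the latter as Problem~1.

\begin{con}[Fleischner, H\"aggkvist and Hoffmann-Ostenhof \cite{FHH}, 2019]
\label{con:Kotzig}
If $G$ is a cyclically 4-edge-connected cubic graph, then $G$ has a Kotzig-frame.
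\end{con}

\begin{prob}[Fleischner, H\"aggkvist and Hoffmann-Ostenhof \cite{FHH}, 2019]
\label{prob:theta}
Does every cyclically 4-edge-connected cubic graph have a frame in which every component is a cycle or a subdivision of the theta graph?
\end{prob}

We settle Problem~\ref{prob:theta} in the negative with a graph on 50 vertices. The answer remains negative if the theta graph is replaced by any finite family of bridgeless cubic graphs, since a single component can be forced to have linearly many vertices of degree 3 (Theorem~\ref{thm:size}). It also remains negative for the family of all planar Kotzig graphs, and more generally for the Kotzig graphs that exclude any fixed minor (Theorem~\ref{thm:minor}). We do not decide Conjecture~\ref{con:Kotzig} itself.

Our building block is the Petersen graph with two adjacent vertices removed, which is familiar from the dot product of Isaacs \cite{Isaacs}. The Petersen graph also underlies the 3-connected examples in \cite{HO}. We join copies of this block in series. The resulting chain contributes two edges to every cut that separates its ends, but a frame can cross it only by placing a vertex of degree 3 in every copy.

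\section{Definitions and preliminary results}

A \emph{cycle} is a connected 2-regular graph. For a graph $G$ and $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$ and $\partial_G(X)$ for the set of edges between $X$ and $V(G)\setminus X$. A connected cubic graph is \emph{cyclically 4-edge-connected} if $|\partial_G(X)|\ge 4$ whenever both $G[X]$ and $G-X$ contain a cycle.

A \emph{branch vertex} of a frame $F$ is a vertex of degree 3 in $F$. All other vertices have degree 2 in $F$. We call $F$ \emph{strong} if each of its components is a cycle or a subdivision of a 3-edge-connected cubic graph.

\begin{obs}
\label{obs:basic}
Let $F$ be a frame of a cubic graph $G$ and let $X\subseteq V(G)$.
\begin{itemize}
\item[(i)] $|\partial_F(X)|\neq 1$, and if $\partial_F(X)=\emptyset$, then $|X|$ is even.
\item[(ii)] The number of branch vertices in $X$ has the same parity as $|\partial_F(X)|$.
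\item[(iii)] If $F$ is strong, $X$ is contained in a component $K$ of $F$, and both $X$ and $V(K)\setminus X$ contain a branch vertex, then $|\partial_F(X)|\ge 3$.
\item[(iv)] If $F$ is a Kotzig-frame, then $F$ is strong.
\end{itemize}
\end{obs}

\begin{proof}
The components of $F$ are bridgeless and of even order, which gives (i). Summing the degrees in $F$ over $X$ gives (ii). In a strong frame, two branch vertices of one component are joined by three edge-disjoint paths, which gives (iii). In a Kotzig graph, each of the three bicolored Hamilton cycles meets every edge-cut at least twice, and each edge lies on two of these cycles. Hence every edge-cut has at least three edges, and (iv) follows.
\end{proof}

Let $W$ be the graph obtained from the cycle $x_0x_1\dots x_7x_0$ by adding the edges $x_1x_5$ and $x_3x_7$. Its \emph{left terminals} are $\ell=x_0$ and $\ell'=x_4$, and its \emph{right terminals} are $r=x_2$ and $r'=x_6$. Adding two vertices $s,t$ and the edges $s\ell$, $s\ell'$, $tr$, $tr'$, $st$ gives the Petersen graph $P$. The automorphism $x_i\mapsto x_{i+2}$ of $W$ interchanges the left and the right terminals.

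Recall that $P$ has girth 5 and that every 2-factor of $P$ consists of two cycles of length 5. The girth implies the following.
\begin{itemize}
\item[(W1)] A path in $W$ from a left terminal to a right terminal has at least three vertices.
\item[(W2)] A path in $W$ from $\ell$ to $\ell'$, or from $r$ to $r'$, has at least four vertices.
\item[(W3)] If $Y\subseteq V(P)$ and $2\le |Y|\le 8$, then $|\partial_P(Y)|\ge 4$.
\end{itemize}

A \emph{$k$-chain} in a cubic graph $G$ is an induced subgraph $C$ that consists of disjoint copies $W_1,\dots,W_k$ of $W$ and, for $1\le i<k$, a set $J_i$ of two edges matching the right terminals of $W_i$ to the left terminals of $W_{i+1}$. Let $J_0$ be the set of the two edges that leave $C$ at the left terminals of $W_1$, and let $J_k$ be the set of the two edges that leave $C$ at the right terminals of $W_k$. The sets $J_0,\dots,J_k$ are the \emph{junctions} of $C$. By the symmetry of $W$, a chain may be numbered from either end.

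Given a frame $F$ of $G$, the \emph{pieces} of $C$ are the components of $F[V(C)]$. A piece \emph{uses} an edge if this edge belongs to $F$ and has an end in the piece. No edge is used by two pieces of $C$. A piece is a \emph{left piece} if it uses an edge of $J_0$. It is a \emph{crossing piece} if it uses an edge of $J_0$ and an edge of $J_k$.

The first lemma shows that a chain without a crossing piece cannot correct the parity of a vertex set.

\begin{lem}
\label{lem:parity}
Let $F$ be a frame of a cubic graph $G$, and let $C$ be a $k$-chain in $G$ without a crossing piece. Then the left pieces of $C$ have an even number of vertices in total.
\end{lem}

\begin{proof}
Let $L$ be the set of all vertices of left pieces, and let $L_i=L\cap V(W_i)$. We may assume that $L\neq\emptyset$. Let $j$ be the largest index with $L_j\ne\emptyset$.

Let $1\le i\le j$. No left piece uses an edge of $J_k$, so $\partial_F(L_i\cup\dots\cup L_j)\subseteq J_{i-1}$. This cut is not empty, because every left piece is connected and uses an edge of $J_0$. By Observation~\ref{obs:basic}(i),
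\[
\partial_F(L_i\cup\dots\cup L_j)=J_{i-1}.
\]
It follows that $L$ contains both left terminals of $W_j$, and all four terminals of $W_i$ for $i<j$. In particular, for $i<j$ we have $\partial_F(V(W_i)\setminus L)=\emptyset$. Thus $|V(W_i)\setminus L|$ is even, and so is $|L_i|$.

Now let $Y=V(W_j)\setminus L$. Then $\partial_F(Y)\subseteq J_j$. If $\partial_F(Y)=\emptyset$, then $|L_j|$ is even as before. Otherwise $\partial_F(Y)=J_j$, while $\partial_F(L_j)=J_{j-1}$. Since $F$ has no bridge, $F[Y]$ contains a path between the right terminals of $W_j$, and $F[L_j]$ contains a path between its left terminals. By (W2), $|Y|=|L_j|=4$. In both cases $|L|$ is even.
\end{proof}

The second lemma describes the chains that do have a crossing piece.

\begin{lem}
\label{lem:crossing}
Let $F$ be a frame of a cubic graph $G$, and let $C$ be a $k$-chain in $G$ with a crossing piece.
\begin{itemize}
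\item[(i)] Some piece of $C$ contains at least $k$ branch vertices.
\item[(ii)] If $F$ is strong and $k\ge 3$, then $C$ has only one piece.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q$ be a crossing piece. Then $Q$ uses an edge of every junction, and in each $W_i$ it contains a path $Q_i$ from a left terminal to a right terminal.

\setcounter{claim}{0}
\begin{claim}
\label{clm:branch}
Every $W_i$ contains a branch vertex.
\end{claim}

\noindent\emph{Proof of Claim~\ref{clm:branch}.}
Suppose that $W_i$ contains none. By Observation~\ref{obs:basic}(ii), $F$ contains either exactly one edge from each of $J_{i-1}$ and $J_i$, or all four of these edges. Identify $W_i$ with $P-\{s,t\}$, the junction $J_{i-1}$ with $\{s\ell,s\ell'\}$, and $J_i$ with $\{tr,tr'\}$. Let $E'\subseteq E(P)$ correspond to the edges of $F$ with an end in $W_i$.

In the first case $E'\cup\{st\}$ is a 2-factor of $P$. Its cycle avoiding $st$ lies in $W_i$ and is a component of $F$ of order 5, which is impossible. In the second case $E'$ is a 2-factor of $P$, and the path $Q_i$ shows that $s$ and $t$ lie on the same cycle of it. This cycle has length 5 and has the chord $st$, contrary to the girth of $P$.
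\hfill$\blacksquare$

\begin{claim}
\label{clm:two}
Either $Q$ is the only piece, or there are exactly two pieces and each of them uses exactly one edge of every junction.
\end{claim}

\noindent\emph{Proof of Claim~\ref{clm:two}.}
Let $Q'\neq Q$ be a piece. Suppose that $Q'$ uses no edge of any junction. Then $Q'$ is a component of $F$ contained in $W_i-V(Q_i)$ for some $i$. It has at most five vertices by (W1), and at least five because it contains a cycle. This contradicts the fact that its order is even.

So $Q'$ uses an edge of some junction $J_i$. Since $Q$ uses an edge of every junction, $Q'$ uses at most one edge of each. If $Q'$ used no edge of some junction $J_h$, then the set $X$ of vertices of $Q'$ in the copies between $J_i$ and $J_h$ would satisfy $|\partial_F(X)|=1$, contrary to Observation~\ref{obs:basic}(i). Hence $Q'$ uses exactly one edge of every junction. As a junction has only two edges, the claim follows.
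\hfill$\blacksquare$\medskip

If $Q$ is the only piece, then (i) follows from Claim~\ref{clm:branch}, and (ii) is trivial. So assume that there are two pieces. If $X$ is the set of vertices that one of them has in one of the copies, then $|\partial_F(X)|=2$ by Claim~\ref{clm:two}. Hence $X$ contains an even number of branch vertices. By Claim~\ref{clm:branch}, every copy therefore contains at least two branch vertices. So $C$ contains at least $2k$ of them, and (i) follows.

If moreover $k\ge 3$, then one of the two pieces has branch vertices in two different copies. Its vertex set $X$ in one of these copies satisfies $|\partial_F(X)|=2$. By Observation~\ref{obs:basic}(iii), $F$ is not strong. This proves (ii).
\end{proof}

\section{Cubic graphs in which every frame has a large component}

Let $k\ge 3$ and $d\ge 2$. Take $kd$ disjoint copies $W_1,\dots,W_{kd}$ of $W$, with terminals $\ell_i,\ell_i',r_i,r_i'$. Add the edges $r_i\ell_{i+1}$ and $r_i'\ell_{i+1}'$ for all $i$, where indices are taken modulo $kd$. Then subdivide the edge $r_i\ell_{i+1}$ once for every $i$ divisible by $k$. We call the resulting graph the \emph{ring} $R(k,d)$. It has $8kd+d$ vertices. Its $d$ vertices of degree 2 are its \emph{ports}.

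A \emph{$k$-ring graph} is a cubic graph obtained from one or more disjoint rings $R(k,d_1),\dots,R(k,d_m)$ by adding a perfect matching on the set of all ports. The edges of this matching are called \emph{links}. The copies of $W$ between two consecutive ports of a ring form a $k$-chain, and every port has neighbors in exactly two of these chains.

\begin{lem}
\label{lem:connectivity}
Let $G$ be a $k$-ring graph such that, for every partition of its rings into two nonempty classes, at least four links join the two classes. Then $G$ is cyclically 4-edge-connected.
\end{lem}

\begin{proof}
Call a graph $D$ \emph{good} if the following holds for every nonempty proper subset $X$ of $V(D)$ with $|\partial_D(X)|\le 3$: one of $X$ and $V(D)\setminus X$ consists of a single vertex of degree 3. It suffices to show that $G$ is good.

Let $D_0$ be obtained from $G$ by contracting each of the copies of $W$ to a vertex of degree 4, and consider a cut of $D_0$ with at most three edges. Two vertices of degree 4 in the same ring are joined by four edge-disjoint paths, so they lie on the same side. Moving every port to the side of the vertices of degree 4 of its ring does not enlarge the cut, and afterwards the cut consists of links. By the hypothesis, all vertices of degree 4 lie on one side. The other side of the original cut thus consists of ports. Each of them sends two edges to vertices of degree 4, so there is only one. Hence $D_0$ is good.

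We now restore the copies one at a time. Let $D$ be a good graph in this process, and let $D'$ arise from $D$ by replacing a vertex $w$ of degree 4 with its copy of $W$. Let $X$ be a nonempty proper subset of $V(D')$ with $|\partial_{D'}(X)|\le 3$. If $V(W)$ lies on one side of this cut, then the cut comes from $D$ and has the required form.

Otherwise, replacing $X$ with its complement if necessary, we may assume that $Y=X\cap V(W)$ contains $\tau\le 2$ terminals. Put $e=|\partial_W(Y)|$, so that $e+\tau=|\partial_P(Y)|$. If $X=Y$, then $|Y|=1$ by (W3), as required. Suppose that $X'=X\setminus Y$ is nonempty. We have $e\ge 2$, which is clear for $|Y|=1$ and follows from (W3) otherwise. Therefore
\[
|\partial_D(X')|\le|\partial_{D'}(X)|-e+\tau\le 3 .
\]
Since $D$ is good and $w\notin X'$, the set $X'$ consists of a vertex $x$ of degree 3, and equality holds throughout. Then $\tau=2$, and both terminals in $Y$ are adjacent to $x$. Hence $|\partial_D(\{x,w\})|\le 3$. This is impossible, because $D$ is good and has at least four vertices. So $D'$ is good, and by induction so is $G$.
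\end{proof}

Let $F$ be a frame of a $k$-ring graph. The components of the graph obtained from $F$ by deleting all links are called \emph{fragments}.

\begin{lem}
\label{lem:port}
Let $F$ be a frame of a $k$-ring graph, let $a$ be a port, and let $C$ and $C'$ be the two chains in which $a$ has a neighbor.
\begin{itemize}
\item[(i)] At least one of $C$ and $C'$ has a crossing piece.
\item[(ii)] If the link at $a$ belongs to $F$, then the fragment containing $a$ contains a crossing piece of $C$ or $C'$.
\end{itemize}
\end{lem}

\begin{proof}
Number both chains from the end at $a$. The junction $J_0$ of each of them then consists of an edge to $a$ and an edge between $C$ and $C'$, and the latter edge is the same for both chains. Let $X$ consist of $a$ and the vertices of all left pieces of $C$ and $C'$ that are not crossing. Apart from the link at $a$, every edge of $\partial_F(X)$ belongs to the junction $J_0$ of $C$ or $C'$. Its end outside $X$ lies in a left piece, which must be crossing.

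If neither chain has a crossing piece, then $|\partial_F(X)|\le 1$, and $|X|$ is odd by Lemma~\ref{lem:parity}. This contradicts Observation~\ref{obs:basic}(i) and proves (i).

For (ii), let $Z$ be the vertex set of the fragment containing $a$. If this fragment contains no crossing piece of $C$ or $C'$, then $Z\subseteq X$. So $a$ is the only port in $Z$, and the link at $a$ is the only edge of $\partial_F(Z)$. This again contradicts Observation~\ref{obs:basic}(i).
\end{proof}

Let $G_k$ be the graph obtained from $R(k,2)$ by joining its two ports.

\begin{theo}
\label{thm:size}
For every $k\ge 3$, the graph $G_k$ is a cyclically 4-edge-connected cubic graph of order $16k+2$, and every frame of $G_k$ has a component with at least $k$ branch vertices. In particular, $G_3$ has $50$ vertices and has no frame in which every component is a cycle or a subdivision of the theta graph.
\end{theo}

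\begin{proof}
The graph $G_k$ is a $k$-ring graph with a single ring, so it is cyclically 4-edge-connected by Lemma~\ref{lem:connectivity}. Let $F$ be a frame of $G_k$. By Lemma~\ref{lem:port}(i), one of the two chains has a crossing piece. By Lemma~\ref{lem:crossing}(i), some piece contains at least $k$ branch vertices, and this piece lies in a single component of $F$. The last statement follows because a cycle has no branch vertex and a subdivided theta graph has two.
\end{proof}

\section{Cubic graphs in which every Kotzig-frame has a large complete minor}

To exclude infinite families of components, we arrange many rings along a graph of large girth. We need three classical results.

\begin{theo}
\label{thm:classical}
Let $d,g\ge 3$ and $h\ge 1$ be integers.
\begin{itemize}
\item[(i)] {\rm (Erd\H{o}s and Sachs \cite{ES})} There is a $d$-regular graph of girth at least $g$.
\item[(ii)] {\rm (Mader \cite{Mader})} Every simple graph of average degree at least $4h$ has an $h$-connected subgraph.
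\item[(iii)] {\rm (Thomassen \cite{Thomassen})} There is an integer $g(h)\ge 3$ such that every graph of minimum degree at least $3$ and girth at least $g(h)$ has a $K_h$-minor.
\end{itemize}
\end{theo}

\begin{theo}
\label{thm:minor}
For every $h\ge 1$ there is a cyclically 4-edge-connected cubic graph in which every strong frame, and hence every Kotzig-frame, has a component with a $K_h$-minor.
\end{theo}

\begin{proof}
By Theorem~\ref{thm:classical}(i) and (ii), there is a 5-connected graph of girth at least $g(h)$. After deleting one edge if all its degrees are even, we obtain a 4-edge-connected graph $B$ of girth at least $g(h)$ with a vertex of odd degree.

For every $v\in V(B)$ take a copy $R_v$ of $R(3,\deg_B(v))$. For every edge $uv$ of $B$ add a link between a port of $R_u$ and a port of $R_v$, using each port once. The resulting 3-ring graph $G$ is cyclically 4-edge-connected by Lemma~\ref{lem:connectivity}.

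Let $F$ be a strong frame of $G$. The ring of a vertex of odd degree has odd order, so $F$ contains a link by Observation~\ref{obs:basic}(i). Let $K$ be a component of $F$ that contains a link. Every fragment lies in one ring, and every link joins two different rings. Hence $K$ contains at least two fragments, and each of them is incident with a link of $K$.

\setcounter{claim}{0}
\begin{claim}
\label{clm:fragbranch}
Every fragment in $K$ contains a branch vertex.
\end{claim}

\noindent\emph{Proof of Claim~\ref{clm:fragbranch}.}
By Lemma~\ref{lem:port}(ii), the fragment contains a crossing piece of some chain. By Lemma~\ref{lem:crossing}(ii), this is the only piece of that chain. So it contains a branch vertex by Lemma~\ref{lem:crossing}(i).
\hfill$\blacksquare$\medskip

Let $K'$ be obtained from $K$ by contracting every fragment to a vertex. The edges of $K'$ are the links of $K$.

\begin{claim}
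\label{clm:quotient}
$K'$ has minimum degree at least $3$ and girth at least $g(h)$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{clm:quotient}.}
Let $Z$ be the vertex set of a fragment in $K$. By Claim~\ref{clm:fragbranch}, both $Z$ and $V(K)\setminus Z$ contain a branch vertex. Hence $|\partial_F(Z)|\ge 3$ by Observation~\ref{obs:basic}(iii). Distinct links correspond to distinct edges of $B$, so a cycle of $K'$ yields a closed trail of the same length in $B$. This length is at least $g(h)$.
\hfill$\blacksquare$\medskip

By Claim~\ref{clm:quotient} and Theorem~\ref{thm:classical}(iii), the graph $K'$ has a $K_h$-minor, and therefore so does $K$.
\end{proof}

For $h\ge 4$, subdividing edges does not create a $K_h$-minor. Thus Conjecture~\ref{con:Kotzig} becomes false as soon as the Kotzig graphs are required to belong to a fixed proper minor-closed class.

\end{document}
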